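\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\RR{\mathbb R}
\newcommand\Sc{\mathcal S}
\newcommand\Din{\mathcal D^{\rm in}}
\newcommand\Dex{\mathcal D^{\rm ex}}
\newcommand\ex{{\rm ex}}
\newcommand\tDelta{\widetilde\Delta}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf\Large Stability of Large and Slowly Decaying Ion Sound Waves for the Klein-Gordon-Zakharov System in Two Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Klein-Gordon-Zakharov system in $\RR^{1+2}$ with a small electric field and an ion density of arbitrary size. No moment or divergence condition is imposed on the density, and it need only decay initially like a symbol of order $-\sigma$, for some $\sigma>0$. We prove that the solution is global and that the electric field decays at the optimal rate $t^{-1}$. This fails for $\sigma=0$. We also show that the density scatters linearly, while the electric field has modified asymptotics with a phase correction that can grow like a power of time. The earlier two dimensional results on decay and scattering concern small, strongly localized densities. The proof uses Lorentz boosts that are corrected to be tangent to the level sets of an approximate solution of an eikonal equation.
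\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Model problem and main results}

Let $\Box=-\del_t^2+\Delta$. The Klein-Gordon-Zakharov system for an electric field $E:\RR^{1+2}\to\RR^2$ and an ion density $n:\RR^{1+2}\to\RR$ is
\begin{equation}\label{kgz}
\begin{gathered}
-\Box E+E=-nE,\qquad -\Box n=\Delta|E|^2,\\
(E,\del_tE,n,\del_tn)|_{t=0}=(E_0,E_1,n_0,n_1).
\end{gathered}
\end{equation}
Throughout, $r=|x|$ and $V$ is the free wave with data $(n_0,n_1)$. The pair $(0,V)$ solves the equations exactly and describes a pure ion sound wave. We prove that it is stable whatever its size and however slow its polynomial decay. The data are taken to be smooth, but all constants depend only on the norms displayed.

\begin{theorem}\label{thm:main}
Let $\sigma>0$, $A>0$, $0<\delta\le1/100$, and put $k=\max\{2,\lfloor1/\sigma\rfloor\}$. There are $\eps_0,C>0$, depending only on $\sigma,A,\delta$, with the following property. If
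\begin{equation}\label{Hn}
\begin{aligned}
|\del^\alpha n_0|&\le A\la x\ra^{-\sigma-|\alpha|}&&\text{for }|\alpha|\le k+9,\\
|\del^\alpha n_1|&\le A\la x\ra^{-\sigma-1-|\alpha|}&&\text{for }|\alpha|\le k+8,
\end{aligned}
\end{equation}
and
\begin{equation}\label{HE}
\|\la x\ra^{11}E_0\|_{H^{11}}+\|\la x\ra^{11}E_1\|_{H^{10}}\le\eps\le\eps_0,
\end{equation}
then \eqref{kgz} has a unique global smooth solution, and for $t\ge0$
\begin{equation}\label{decay}
|E|\le C\eps\la t+r\ra^{-1},\qquad
|n-V|\le C\eps^2\la t+r\ra^{-1/2}\la t-r\ra^{-3/2+2\delta}.
\end{equation}
If $\sigma>1$, then also $|n|\le(C_\sigma A+C\eps^2)\la t+r\ra^{-1/2}\la t-r\ra^{-1/2}$.
\end{theorem}

Dong and Ma \cite[Theorem 1.1]{DM} proved global existence and optimal decay for small, non-compactly supported data such that $n_0$ and $n_1$ are Laplacians of localized functions. Dong, Guo and Li \cite{DGL} removed the Laplacian structure, and theirs is the strongest earlier result that we know. It requires all the data to be small, and its hypotheses force $n_0,n_1=O(|x|^{-3})$. By Sobolev embedding, the data of both papers satisfy \eqref{Hn}--\eqref{HE} with $\sigma=2$ and $A$ small. Theorem \ref{thm:main} removes the smallness of the density and allows every $\sigma>0$, so that $n_0$ need not even be in $L^2$. For $\sigma>1/3$ it also uses fewer derivatives than either paper.

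The smallness of $E$ cannot be dropped. If $Q>0$ is the ground state of $-\Delta Q+Q=Q^3$, then $E=(Q,0)$, $n=-Q^2$ is a static solution with Schwartz data. The range of $\sigma$ cannot be enlarged either.

\begin{proposition}\label{prop:sharp}
Theorem \ref{thm:main} is false for $\sigma=0$, with any number of derivatives in \eqref{Hn}. More precisely, let $(n_0,n_1)=(-2,0)$ and $(E_0,E_1)=(0,\eps g)$, where $g\in C_c^\infty$ and $\int g\,dx\ne0$. There is no $C$ such that, for all small $\eps$, the solution is global and $|E|\le C\eps$.
\end{proposition}

To describe the asymptotics, we write $s=\sqrt{t^2-r^2}$ and $y=x/s$ when $t>r$. In Lemma \ref{lem:phase} we construct, from $V$ alone, a phase $\tau=s+O(s^{1-\kappa})$ on $\{s\ge R\}$. Here $\kappa=\kappa(\sigma)>0$ and $R=R(\sigma,A)$. The norm $\|\cdot\|$ is that of $L^2(\RR^2)$.

\begin{theorem}\label{thm:scatter}
Under the assumptions of Theorem \ref{thm:main}, the following hold.
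\begin{itemize}
\item[(i)] There is a free wave $n^+$ such that $\|\del(n-n^+)(t)\|\le C\eps^2\la t\ra^{-1/6}$.
\item[(ii)] There is a continuous $\Psi:\RR^2\to\mathbb C^2$ with $|\Psi(y)|\le C\eps\la y\ra^{-2+\delta}$ such that the function $\mathcal A=\mathbf 1_{\{t-r\ge R\}}\,s^{-1}\Psi(y)e^{i\tau}$ satisfies
\[
\la t\ra\|E-\re\mathcal A\|_{L^\infty}+\|E-\re\mathcal A\|
+\sum_{\alpha=0}^2\|\del_\alpha E-\re(i\mathcal A\,\del_\alpha s)\|\le C\eps\la t\ra^{-\kappa}.
\]
Moreover, $\Psi\equiv0$ only if $E\equiv0$.
\item[(iii)] Let $\sigma>1$ and $M=\int n_1\,dx$. For each fixed $y$, the quantity $\tau-s-\frac{M}{4\pi}\log s$ has a finite limit as $s\to\infty$. If $E\not\equiv0$, then $E$ scatters to a free Klein-Gordon solution in $H^1\times L^2$ if and only if $M=0$.
\end{itemize}
\end{theorem}

By (ii), the rate $t^{-1}$ in \eqref{decay} is attained whenever $E\not\equiv0$. For small localized data, the scattering of $n$ and the dichotomy in (iii) are due to \cite{DGL}. Slow decay produces much larger corrections. For example, if $n_0=0$ and $n_1=\la x\ra^{-1-\sigma}$ with $0<\sigma<1$, Poisson's formula gives $V\gtrsim t^{-\sigma}$ for $r\le t$, $t\ge1$. The definition \eqref{iterate} of the phase then gives $\tau-s\gtrsim s^{1-\sigma}$ for fixed $y$ and large $s$.

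\paragraph{Background and historical notes}

The model goes back to Zakharov \cite{Z}. In three space dimensions, small data were treated by Ozawa, Tsutaya and Tsutsumi \cite{OTT}, and a large wave field by Cai, Dong, Li and Zhao \cite{CDLZ}. In two dimensions, optimal decay for small, compactly supported data was obtained in \cite{Dong,Ma,DuanMa}. Small non-compactly supported data were considered in \cite{DM,Cheng,DGL}.

We borrow several tools from this literature. The splitting $n=V+\Delta w$ and the treatment of $n$ as part of the mass appear in \cite{DGL}, the former after Katayama \cite{Kat}. The combination of a $(t-r)$-weighted energy with the extra decay of the Hessian of $w$ comes from \cite{Dong,DM}. Weighted energies outside a light cone are used as in \cite{KWY,DGL}, and the underlying identity is Alinhac's \cite{Al1}. The reduction of the Klein-Gordon equation to an ODE along rays is due to Klainerman \cite{Kl85}; see \cite{CL} for phase corrections obtained in this way. Hamilton-Jacobi phases are classical in long-range scattering \cite{Ho76}. Vector fields adapted to an eikonal equation have been used for quasilinear waves, for instance in \cite{Al2}.

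\paragraph{Major difficulties and technical contributions}

When $\sigma<1$, the potential $V$ can be of size $s^{-\sigma}$ inside the light cone. Each commutation of the $E$ equation with a Lorentz boost then costs a factor $s^{1-\sigma}$. This loss is real, because the phase of $E$ depends on the direction $y$. We therefore add to each boost a multiple of the scaling field, chosen so that the sum annihilates $\tau$. The main observation is that the corrected fields commute, up to integrable errors, with the Klein-Gordon operator \emph{and} with the wave operator, once both are divided by $-\del^\alpha\tau\del_\alpha\tau$. Since the errors are integrable, $V$ need not be small.

These errors contain a derivative that the usual hyperboloidal energy controls only with a degenerate weight. We recover it by adding $s^{-2-\kappa}t(t\del_t+r\del_r)$ to the multiplier $\del_t$. Near and outside the light cone we keep the ordinary vector fields and give up one power of $\la t-r\ra$ for each boost or rotation.

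\paragraph{Further discussions}

Our scattering statements are at the level of the energy. We do not prove the uniform top-order Sobolev bounds that \cite{DGL} obtains for small localized data, nor the higher-order scattering in \cite[Theorem 1.2]{DM}. The weight in \eqref{HE} has not been optimized. The example in Proposition \ref{prop:sharp} is large, and we do not decide what happens for small densities with $\sigma=0$.

\subsection*{Outline}

Section \ref{sec:pre} constructs the phase and proves the commutator and energy estimates. Section \ref{sec:extra} contains the pointwise estimates. Theorem \ref{thm:main} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:global}, and Theorem \ref{thm:scatter} in Section \ref{sec:scatter}. The bounds on $V$ are proved in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}

The metric is $\eta=\mathrm{diag}(-1,1,1)$. Greek indices range over $\{0,1,2\}$ and $a,b$ over $\{1,2\}$, and repeated indices are summed. Implicit constants may depend on $\sigma,A,\delta$.

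Write $n=V+\nu$ with $\nu=\Delta w$, where $-\Box w=|E|^2$ and $w$ has zero data. With
\[
\phi=(\phi_0,\phi_1,\phi_2)=(w,\del_1w,\del_2w),\qquad P_m=-\Box+m(1+V),\quad m\in\{0,1\},
\]
the system becomes
\begin{equation}\label{sys}
P_1E=-\nu E,\qquad P_0\phi=\big(|E|^2,\del_1|E|^2,\del_2|E|^2\big),\qquad \nu=\del_a\phi_a,
\end{equation}
with zero data for $\phi$. We use the vector fields
\[
L_a=t\del_a+x_a\del_t,\qquad L_3=x_1\del_2-x_2\del_1,\qquad S=t\del_t+r\del_r .
\]
The letter $\Gamma$ denotes one of $\del_\alpha,L_1,L_2,L_3$, and $Z$ denotes one of $L_1,L_2,L_3,S$. We write $\Gamma^I$ for a product of $|I|$ fields and $|\Gamma^{\le l}f|=\sum_{|I|\le l}|\Gamma^If|$, and likewise for other families.

For $t>r$ we use the coordinates $(s,y)$ and the weights
\[
\omega=t/s=\la y\ra,\qquad \rho=s/\omega=s^2/t\in[t-r,\,2(t-r)].
\]
In these coordinates $S=s\del_s$, $L_a=\omega\del_{y_a}$, $L_3=y_1\del_{y_2}-y_2\del_{y_1}$, and $dxdt=s^2\omega^{-1}dsdy$. With $\iota_1=\iota_2=1$ and $\iota_3=-1$, we have
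\begin{gather}
-\Box=\del_s^2+\frac2s\del_s-\frac1{s^2}\sum_j\iota_jL_j^2,\label{box}\\
S=\frac{x_a}tL_a+\rho\,\del_t,\qquad \del_a=\frac1tL_a-\frac{x_a}t\del_t,\qquad L_3=\frac{x_1}tL_2-\frac{x_2}tL_1.\label{frame}
\end{gather}
The form $\mathcal Q(f,g)=\sum_j\iota_jL_jf\,L_jg$ is nonnegative by the last identity.

Since $\sigma>1/(k+1)$, we can fix $\sigma_0\le\sigma$ with
\[
\frac1{k+1}<\sigma_0<\frac1k,\qquad \kappa:=(k+1)\sigma_0-1\le\frac14 .
\]
Note that $0<\kappa<\sigma_0<1/2$.

\begin{lemma}\label{lem:V}
Let $V'$ be obtained from $V$ by applying at most $k+8$ of the fields $\Gamma,S$. Then $|V'|\lesssim\la t+r\ra^{-\sigma_0}$. If $\sigma>1$, then $|V'|\le C_\sigma A\la t+r\ra^{-1/2}\la t-r\ra^{-1/2}$, and for each fixed $y$
\begin{equation}\label{Vray}
V=\frac M{2\pi s}+O_y\big(s^{-\min\{\sigma,3/2\}}\big)\qquad\text{as }s\to\infty.
\end{equation}
\end{lemma}

The standard inequality $\la t-r\ra|\del f|\lesssim|\Gamma f|+|Sf|$ then gives
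\begin{equation}\label{dV}
|\del^\alpha V|\lesssim\la t+r\ra^{-\kappa}\la t-r\ra^{-1},\qquad 1\le|\alpha|\le10 .
\end{equation}

\subsection{The phase and the modified vector fields}

Let $\Sc^p_l$ be the class of functions $c$ on $\{s\ge R\}$ with $|Z^{\le l}c|\lesssim s^p$. Take $R\ge1$ so large that $|V|\le1/100$ on this set. Define $\tau_0=s$ and
\begin{equation}\label{iterate}
\tau_{j+1}(s,y)=R+\int_R^s\Big(1+V+\frac{\mathcal Q(\tau_j,\tau_j)}{s'^2}\Big)^{1/2}(s',y)\,ds',\qquad \tau:=\tau_k .
\end{equation}

\begin{lemma}\label{lem:phase}
Let $\mu=-\del^\alpha\tau\del_\alpha\tau=(\del_s\tau)^2-s^{-2}\mathcal Q(\tau,\tau)$. With constants independent of $R$,
\[
\tau-s\in\Sc_9^{1-\kappa},\qquad \mu-1-V\in\Sc_8^{-1-\kappa}.
\]
\end{lemma}

\begin{proof}
Integration from $R$ to $s$ maps $\Sc_l^{-p}$ to $\Sc_l^{1-p}$ when $p<1$, because it commutes with the $L_j$ and $S\int_R^sf=sf$. We claim that
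\[
\tau_j-\tau_{j-1}\in\Sc_{k+9-j}^{1-j\sigma_0},\qquad 1\le j\le k .
\]
For $j=1$ this follows from $V\in\Sc_{k+8}^{-\sigma_0}$. Suppose that it holds up to $j$. Then $\tau_j-s$ and $\tau_{j-1}-s$ lie in $\Sc_{k+9-j}^{1-\sigma_0}$. As the Lorentz fields annihilate $s$,
\[
d_j:=s^{-2}\mathcal Q(\tau_j+\tau_{j-1},\tau_j-\tau_{j-1})\in\Sc_{k+8-j}^{-(j+1)\sigma_0}.
\]
We have $\del_s(\tau_{j+1}-\tau_j)=d_j/(\del_s\tau_{j+1}+\del_s\tau_j)$, and the denominator is at least $1$ and lies in $\Sc^0_{k+8-j}$. If $j<k$, then $(j+1)\sigma_0<1$, and integration proves the claim for $j+1$. Finally, $\mu-1-V=-d_k$.
\end{proof}

We now fix $R$ so large that, in addition, $|Z^{\le1}(\tau-s)|\le s/100$. Then $\tau/s$, $\del_s\tau$, $\omega^{-1}\del_t\tau$ and $\mu$ are close to $1$, and $(\tau,y)$ are coordinates on $\{s\ge R\}$. Set
\[
\del_\tau=(\del_s\tau)^{-1}\del_s,\qquad
Y_j=L_j-(L_j\tau)\del_\tau=L_j+\lambda_jS,\qquad \lambda_j=-\frac{L_j\tau}{S\tau}\in\Sc_8^{-\kappa}.
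\]
The $Y_j$ are given in the coordinates $(\tau,y)$ by the same formulas as the $L_j$ in the coordinates $(s,y)$. Hence they span a Lie algebra, and they commute with $\del_\tau$, with functions of $\tau$, and with $\tDelta=\sum_j\iota_jY_j^2$.

The coefficients below involve at most two derivatives of $\tau$ and are differentiated at most seven times. We write $\Sc^p$ for an unspecified element of $\Sc^p_7$, and $\Sc^pY$ for a combination of the $Y_j$ with such coefficients. The functions $x_a/t$, $\omega^{-1}$, $Z\omega/\omega$ and $Z\rho/\rho$ belong to $\Sc^0$. From \eqref{frame} we get
\begin{equation}\label{trans}
\del_\alpha=\rho^{-1}\Sc^0Z=(\del_\alpha\tau)\del_\tau+\rho^{-1}\Sc^0Y,\qquad
\del_\alpha\tau=\del_\alpha s+\omega\Sc^{-\kappa}.
\end{equation}
Our energy will control the four derivatives
\[
D=\big(\omega^{-1}\del_0,\ \omega^{-1}\del_1,\ \omega^{-1}\del_2,\ s^{-\kappa/2}\del_s\big).
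\]

We divide $\{t\ge0\}$ into the overlapping regions
\[
\Dex=\{t-r\le8R\},\qquad \Din=\{t-r\ge R\},
\]
and let $\mathcal C=\{t-r=R\}$. In $\Dex$ we put $q=r-t+8R+1$. There $q\sim\la t-r\ra$ and $\la r\ra\sim\la t+r\ra$, and $\|\cdot\|_\ex$ denotes the $L^2$ norm on a slice of constant $t$. In $\Din$ we have $R\le\rho\le s$ and $\omega\le s\sim\tau$. The level sets $\Sigma_\tau$ of $\tau$ in $\Din$ are compact, and $\Sigma_R$ is the vertex of $\mathcal C$. We set
\[
\|f\|_\tau^2=\int_{\Sigma_\tau}|f|^2\,\tau^2dy .
\]

\subsection{Estimates on commutators}

\begin{lemma}\label{lem:comm}
There are $c^j,g_1,g_3\in\Sc^{-1-\kappa}$ and $g_2\in\Sc^{-2-\kappa}$ such that
\begin{equation}\label{normal}
\mu^{-1}P_m=\Big(\del_\tau^2+\frac2\tau\del_\tau-\frac{\tDelta}{\tau^2}+m\Big)+c^jY_j\del_\tau+g_1\del_\tau+g_2\tDelta+mg_3 .
\end{equation}
For $|I|=l\le7$ we have in $\Din$
\begin{align}
|P_mY^Iu|&\lesssim|Y^{\le l}P_mu|+s^{-1-\kappa/2}\big(|DY^{\le l}u|+m|Y^{\le l}u|\big),\label{comm1}\\
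|Y^I\del u|&\lesssim\omega|DY^{\le l}u|.\label{comm2}
\end{align}
\end{lemma}

\begin{proof}
Substituting $\del_s=(\del_s\tau)\del_\tau$ and $L_j=Y_j+(L_j\tau)\del_\tau$ in \eqref{box} gives
\[
-\Box=\mu\del_\tau^2-(\Box\tau)\del_\tau-2s^{-2}\sum_j\iota_j(L_j\tau)Y_j\del_\tau-s^{-2}\tDelta .
\]
By Lemma \ref{lem:phase}, $\mu=1+\Sc^{-\kappa}$, $-\Box\tau=2/\tau+\Sc^{-1-\kappa}$, and $(1+V)/\mu=1+\Sc^{-1-\kappa}$. This proves \eqref{normal}.

The operator in parentheses in \eqref{normal} commutes with $Y^I$. The commutator of the other terms with $Y^I$, applied to $u$, is bounded by a multiple of
\[
s^{-1-\kappa}\big(|\del_\tau Y^{\le l}u|+m|Y^{\le l}u|\big)+s^{-2-\kappa}|\tDelta Y^{\le l-1}u|.
\]
As $|\del_\tau f|\lesssim s^{\kappa/2}|Df|$, only the last term needs attention. Let $\mathcal R=y\cdot\del_y=(x_a/t)Y_a$, at fixed $\tau$. A computation in the variable $y$ gives
\[
\tDelta=\del_{y_a}\del_{y_a}+y_ay_b\del_{y_a}\del_{y_b}+2\mathcal R
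=\omega^{-2}Y_aY_a+\frac{x_b}t\,\mathcal RY_b+\mathcal R .
\]
By \eqref{frame} and the definition of $L_a$,
\[
s^{-1}\mathcal R=\Sc^0\del_s-\omega^{-1}\del_t,\qquad s^{-1}\omega^{-2}Y_a=\Sc^0\omega^{-1}\del+\Sc^0\del_s .
\]
Thus $s^{-1}|\tDelta f|\lesssim s^{\kappa/2}|DY^{\le1}f|$, and \eqref{comm1} follows.

For \eqref{comm2} it suffices, by induction, to show that $[Y_j,D]=\Sc^0D$. This is clear for $[L_j,D]$. Using \eqref{trans}, we also have
\[
[\lambda_jS,\omega^{-1}\del_\alpha]=-\lambda_j\omega^{-1}\del_\alpha-\omega^{-1}(\del_\alpha\lambda_j)S=\Sc^{-\kappa}\omega^{-1}\del_\alpha+\Sc^{-\kappa}\del_s,
\]
and $[\lambda_jS,s^{-\kappa/2}\del_s]=\Sc^{-\kappa}s^{-\kappa/2}\del_s$.
\end{proof}

\subsection{Energy estimates}

Suppose that $-\Box u+m(1+n)u=F$ and $h=h(r-t)$. With $G_a=\del_a+(x_a/r)\del_t$, we have the identity
\begin{equation}\label{ghost}
\begin{aligned}
&\del_t\Big(h\big(|\del u|^2+m(1+n)u^2\big)\Big)-2\del_a\big(h\,\del_tu\,\del_au\big)\\
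&\qquad=-h'\big(|Gu|^2+m(1+n)u^2\big)+mh(\del_tn)u^2+2hF\del_tu .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:Eex}
Let $u$ be as above, with compact support in $x$, and let $1\le\gamma\le11$. If $|n|+q|\del_tn|\lesssim\la t\ra^{-\kappa}$ in $\Dex$ up to time $t$, then
\[
\|q^\gamma(\del u,mu)(t)\|_\ex\lesssim\|q^\gamma(\del u,mu)(0)\|_\ex+\int_0^t\|q^\gamma F\|_\ex\,dt'.
\]
\end{proposition}

\begin{proof}
Take $h=q^{2\gamma}$ in \eqref{ghost}. The flux through the boundary cone has the favorable sign when $1+n\ge0$. After a fixed time we have $|n|\le1/2$ and $q|\del_tn|\le1$, and hence $h\del_tn\le h'(1+n)$. Before that time we move $mnu$ to the source and apply Gronwall's inequality.
\end{proof}

In the interior we use, for $0\le\theta\le1$,
\[
\mathcal E_{m,\theta}(\tau,u)=\sum_{|I|\le7}\big\|\rho^{-\theta}(DY^Iu,\,mY^Iu)\big\|_\tau .
\]

\begin{proposition}\label{prop:Ein}
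Suppose that $|Z^{\le8}u|+mt|Z^{\le7}u|\le b\,t^{-1/2}$ on $\mathcal C$. Then
\[
\mathcal E_{m,\theta}(\tau,u)\lesssim b+\int_R^\tau\|\rho^{-\theta}Y^{\le7}P_mu\|_{\tau'}\,d\tau'.
\]
\end{proposition}

\begin{proof}
Let $f=Y^Iu$ with $|I|\le7$, and put $\bar m=m(1+V)$ and
\[
T_{\alpha\beta}=\del_\alpha f\del_\beta f-\tfrac12\eta_{\alpha\beta}\big(\del^\gamma f\del_\gamma f+\bar mf^2\big),\qquad K^X=T_{\alpha\beta}\del^\alpha X^\beta .
\]
For any vector field $X$,
\begin{equation}\label{div}
-\del^\alpha(T_{\alpha\beta}X^\beta)=(P_mf)Xf+\tfrac m2(XV)f^2-K^X .
\end{equation}
Recall that $T(X,X')\ge0$ when $X$ and $X'$ are future-directed and causal. We choose
\[
X=\rho^{-2\theta}\big(\del_t+s^{-\kappa}X_1\big),\qquad X_1=\omega\del_s=ts^{-2}S,
\]
and integrate \eqref{div} over the part of $\Din$ below $\Sigma_\tau$.

\emph{The flux through $\Sigma_\tau$.} Let $\nabla$ be the Minkowski gradient. The flux equals $\int T(X,-\nabla\tau)s^2\omega^{-1}(\del_s\tau)^{-1}dy$. The vector $-\nabla\tau-(\del_s\tau)\del_s$ is orthogonal to $\del_s$ and has length $s^{-1}\mathcal Q(\tau,\tau)^{1/2}\le1/50$. Hence $-\nabla\tau-\frac12\del_s$ is future-directed and timelike, and $T(X,-\nabla\tau)\ge\frac12T(X,\del_s)$. Moreover,
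\[
T(\del_t,\del_s)=\frac\omega2\Big(\omega^{-2}(\del_tf)^2+t^{-2}\sum_a(L_af)^2+\bar mf^2\Big),\qquad
T(X_1,\del_s)\ge\frac\omega2(\del_sf)^2 .
\]
By \eqref{frame}, the flux therefore controls $\|\rho^{-\theta}(Df,mf)\|_\tau^2$.

\emph{The bulk terms.} The vectors $\nabla s^{-\kappa}=\kappa s^{-1-\kappa}\del_s$ and $\nabla\rho^{-1}=-s^{-2}\del_t+2ts^{-4}S$ are future-directed and timelike; the second has Minkowski square $-s^{-4}$. Thus $K^X\ge\rho^{-2\theta}s^{-\kappa}K^{X_1}$. We compute
\[
\begin{aligned}
K^{X_1}&=ts^{-2}\,T^\alpha{}_\alpha-s^{-2}T(\del_t,S)+2ts^{-4}T(S,S)\\
&=\frac1s\Big(2\omega(\del_sf)^2-\del_tf\,\del_sf-\omega\bar mf^2\Big)
\ge-\frac\omega s\Big(\frac{(\del_tf)^2}{8\omega^2}+\bar mf^2\Big).
\end{aligned}
\]
Also $|XV|\lesssim\rho^{-2\theta}\omega s^{-1-\kappa}$ and $|Xf|\lesssim\rho^{-2\theta}\omega|Df|$. So the right side of \eqref{div} is at most
\[
C\rho^{-2\theta}\omega\Big(|P_mf||Df|+s^{-1-\kappa}\big(|Df|^2+mf^2\big)\Big).
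\]
The factor $\omega$ cancels against the volume element.

\emph{The flux through $\mathcal C$.} Put $e_\pm=\del_t\pm\del_r$. The flux is $\int_{\mathcal C}T(X,e_+)\,dx$. On $\mathcal C$ we have $s^2\sim t$ and
\[
X=O(t^{1-\kappa/2})e_++O(1)e_-,\qquad |e_+f|+|r^{-1}L_3f|\lesssim t^{-1}|Zf|,
\]
where we used $(t+r)e_+=S+(x_a/r)L_a$ and \eqref{frame}. Since $T(e_+,e_+)=(e_+f)^2$ and $T(e_-,e_+)=(r^{-1}L_3f)^2+\bar mf^2$, we get $T(X,e_+)\lesssim b^2t^{-2-\kappa/2}$. The flux is thus $O(b^2)$.

Now sum over $I$ and use \eqref{comm1}. With $\mathcal E=\mathcal E_{m,\theta}(\cdot,u)$, we obtain
\[
\mathcal E(\tau)^2\lesssim b^2+\int_R^\tau\Big(\tau'^{-1-\kappa/2}\mathcal E^2+\mathcal E\,\|\rho^{-\theta}Y^{\le7}P_mu\|_{\tau'}\Big)d\tau'.
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{Global Sobolev inequalities}

Let $p(I)$ be the number of factors $L_j$ in $\Gamma^I$.

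\begin{proposition}
In $\Dex$, for $0\le\gamma\le11$,
\begin{equation}\label{Sex}
q^\gamma|f|\lesssim\la r\ra^{-1/2}\sum_{|J|\le2,\ p(J)\le1}\|q^\gamma\Gamma^Jf\|_\ex .
\end{equation}
At a point of $\Sigma_\tau$ where $t-r\ge8R$,
\begin{equation}\label{Sin}
|f|\lesssim t^{-1}\|Y^{\le2}f\|_\tau .
\end{equation}
\end{proposition}

\begin{proof}
For $r\ge1$, inequality \eqref{Sex} follows from the Sobolev inequality on the circle and the fundamental theorem of calculus on $[r,\infty)$, applied to $q^\gamma f$. For $r\le1$, use $H^2\subset L^\infty$.

For \eqref{Sin}, consider the points $(\tau,y')$ with $|y'-y|\le\omega/2$. At such points $\la y'\ra\sim\omega$, and the value of $\rho$ is at least half its value at $(\tau,y)$. So they lie in $\Din$. Since $Y_a=\la y\ra\del_{y_a}$, the rescaled Sobolev inequality on this disc gives $|f|\lesssim\omega^{-1}\tau^{-1}\|Y^{\le2}f\|_\tau$.
\end{proof}

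\section{Extra decay for wave and Klein-Gordon components}\label{sec:extra}

\subsection{Extra decay for the Hessian}

The following is a version of \cite[Proposition 3.1]{DM} for the modified fields.

\begin{proposition}\label{prop:hess}
In $\Din$, for $l\le3$,
\[
|Y^{\le l}\del\del f|\lesssim\rho^{-1}|Y^{\le l+1}\del f|+\omega^2|Y^{\le l}\Box f| .
\]
\end{proposition}

\begin{proof}
Let $\varkappa_\alpha=\del_\alpha\tau/\del_t\tau\in\Sc^0$ and $\bar\del_a=\del_a-\varkappa_a\del_t$. The difference between $Y_a$ and $t(\delta_{ab}+\lambda_ax_b/t)\bar\del_b$ is a multiple of $\del_t$ that annihilates $\tau$, so it vanishes. The matrix in parentheses is close to the identity. Hence $\bar\del_a=t^{-1}\Sc^0Y$, and
\[
\del_\alpha\del_\beta f=\varkappa_\alpha\varkappa_\beta\,\del_t^2f+t^{-1}\Sc^0Y\del f .
\]
Taking the trace gives $-\Box f=\mu(\del_t\tau)^{-2}\del_t^2f+t^{-1}\Sc^0Y\del f$. Since $(\del_t\tau)^2/\mu=\omega^2\Sc^0$ and $\omega^2/t=\rho^{-1}$, we conclude that
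\[
\del\del f=\omega^2\Sc^0\Box f+\rho^{-1}\Sc^0Y\del f .
\]
It remains to apply $Y^I$.
\end{proof}

\subsection{Extra decay for Klein-Gordon components}

The first estimate is known \cite{Kl93,DM}.

\begin{proposition}\label{prop:KGex}
In $\Dex$,
\[
|f|\lesssim\la t\ra^{-1}\Big(q|\del^{\le2}f|+\sum_a|\del L_af|\Big)+|(-\Box+1)f| .
\]
\end{proposition}

\begin{proof}
If $t\le1$ or $r\ge2t$, then $q\gtrsim\la t\ra$ and there is nothing to prove. Otherwise, insert
\[
-\Box=\frac{t^2-r^2}{t^2}\del_t^2+\frac{x_a}{t^2}\del_tL_a-\frac1t\del_aL_a+\frac2t\del_t-\frac{x_a}{t^2}\del_a
\]
in $f=(-\Box+1)f+\Box f$.
\end{proof}

In the interior we integrate along the gradient lines of $\tau$.

\begin{proposition}\label{prop:KGin}
Suppose that $P_1E=-\nu E$ in $\Din\cap\{\tau\le\tau_*\}$, and that in this region
\[
|Y^{\le5}E|\le b\,t^{-1}s^\delta,\qquad |Y^{\le3}\nu|\le s^{-1}\rho^{-1/2}.
\]
Suppose also that $|Z^{\le4}E|\le b\,t^{-3/2}$ on $\mathcal C$. Then, with $v=\tau E$,
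\begin{align}
|Y^{\le3}E|+|\del_\tau Y^{\le3}E|+|DY^{\le3}E|&\lesssim b\,t^{-1}\omega^{-1+\delta},\label{KG1}\\
|\del_\tau^2v+v|&\lesssim b\,\omega^{-2+\delta}s^{-1}\rho^{-\kappa}.\label{KG2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{normal},
\begin{equation}\label{veq}
\del_\tau^2v+c^jY_j\del_\tau v+v=\Sc^{-1-\kappa}\del_\tau v+\Sc^{-1-\kappa}v+\Sc^{-2}Y^{\le2}v-\mu^{-1}\nu v .
\end{equation}
The field $U=\del_\tau+\frac12c^jY_j$ satisfies $U^2=\del_\tau^2+c^jY_j\del_\tau+\Sc^{-2}Y^{\le2}$. Let
\[
H^2=\sum_{|I|\le3}\big(|Y^Iv|^2+|UY^Iv|^2\big).
\]
Apply $Y^I$ to \eqref{veq}, replace $\del_\tau$ by $U-\frac12c^jY_j$ in the error terms, and use $|Y^{\le5}v|\lesssim bs^\delta\omega^{-1}$. For $|I|\le3$ we find
\[
|(U^2+1)Y^Iv|\lesssim\big(s^{-1-\kappa}+s^{-1}\rho^{-1/2}\big)H+b\,s^{-2+\delta}\omega^{-1}.
\]
Since $U(H^2)=2\sum_IUY^Iv\cdot(U^2+1)Y^Iv$, it follows that
\begin{equation}\label{ode}
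|U(H^2)|\lesssim\big(\tau^{-1-\kappa}+\omega^{1/2}\tau^{-3/2}\big)H^2+b\,\tau^{-2+\delta}\omega^{-1}H .
\end{equation}

Follow the integral curve of $U$ backwards from a given point. As $U\tau=1$, the curve reaches $\mathcal C$. As $|U\log\omega|\lesssim\tau^{-1-\kappa}$, the weight $\omega$ changes along it by at most a bounded factor. At the point where it first meets $\mathcal C$, we have $\tau\sim\omega\sim t^{1/2}$ and so $H\lesssim b\omega^{-2}$. The coefficient of $H^2$ in \eqref{ode} therefore has a bounded integral along the curve, and Gronwall's inequality gives
\[
H\lesssim b\omega^{-2}+b\omega^{-1}\int_{c\omega}^\infty\tau^{-2+\delta}d\tau\lesssim b\omega^{-2+\delta}.
\]
Because $\omega\le s$, we also have $s^{-1}|Y^{\le4}v|\lesssim b\omega^{-2+\delta}$. By \eqref{trans}, both $\del_\tau$ and $D$ are of the form $\Sc^0U+s^{-1}\Sc^0Y$. This proves \eqref{KG1}. Inserting \eqref{KG1} in \eqref{veq} and using $1\le\rho\le s$ gives \eqref{KG2}.
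\end{proof}

\section{Global existence}\label{sec:global}

The system \eqref{sys} is semilinear. The usual local theory, uniqueness and finite speed of propagation apply on the spacelike slices of both regions (see \cite[Chapters VI--VII]{Ho}), so it suffices to prove a priori estimates.

We may assume that $E_0$ and $E_1$ have compact support. Indeed, cutting them off smoothly between the radii $\Lambda$ and $2\Lambda$ changes the norm in \eqref{HE} by at most a bounded factor. It does not change the solution in $\{t+r\le\Lambda\}$, and all our bounds are uniform in $\Lambda\ge1$.

\subsection{The exterior region}

\begin{proposition}\label{prop:ext}
If $\eps$ is small, the solution exists in all of $\Dex$, and
\begin{gather}
|\Gamma^{\le8}E|+\la r\ra|\Gamma^{\le7}E|\lesssim\eps\la r\ra^{-1/2},\qquad
\|\Gamma^{\le2}E\|_\ex\lesssim\eps\la t\ra^{-1},\label{ex1}\\
|\Gamma^{\le8}\phi|+q^2|\Gamma^{\le8}\del\phi|\lesssim\eps^2\la r\ra^{-1/2}.\label{ex2}
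\end{gather}
\end{proposition}

\begin{proof}
Put $\gamma(I)=11-p(I)$ and
\begin{gather*}
\mathcal X(t)=\sum_{|I|\le10}\|q^{\gamma(I)}(\del\Gamma^IE,\Gamma^IE)\|_\ex,\qquad
\mathcal Y(t)=\sum_{|I|\le9}\|q^{\gamma(I)-1}\Gamma^IE\|_\ex,\\
\mathcal W(t)=\sum_{|I|\le10}\|q^{\gamma(I)}\del\Gamma^I\phi\|_\ex .
\end{gather*}
Commuting $\del$ with $\Gamma^I$ does not increase $p(I)$. At $t=0$ we have $q\sim\la x\ra$, and each $L_j$ costs one power of $\la x\ra$. Computing time derivatives from \eqref{sys}, we get $\mathcal X(0)\lesssim\eps$ and $\mathcal W(0)\lesssim\eps^2$. By \eqref{Sex},
\begin{equation}\label{ptex}
\la r\ra^{1/2}q^2|\Gamma^{\le8}E|\lesssim\mathcal X,\qquad
\la r\ra^{1/2}q^2|\Gamma^{\le7}E|\lesssim\mathcal Y,\qquad
\la r\ra^{1/2}q^2|\Gamma^{\le8}\del\phi|\lesssim\mathcal W .
\end{equation}

Assume that $\mathcal W\le1$ on a time interval $[0,T]$. By Lemma \ref{lem:V}, \eqref{dV} and \eqref{ptex}, the density $n$ satisfies the hypothesis of Proposition \ref{prop:Eex}. We claim that each Leibniz term of $\Gamma^I(nE)$ with $|I|\le10$ and $|I_1|\ge1$ obeys
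\begin{equation}\label{prod}
\|q^{\gamma(I)}\,\Gamma^{I_1}n\,\Gamma^{I_2}E\|_\ex\lesssim\la t\ra^{-\kappa}\mathcal Y .
\end{equation}
Consider first the contribution of $V$. If $p(I_1)\ge1$, then $\gamma(I)\le\gamma(I_2)-1$ and Lemma \ref{lem:V} applies. If $p(I_1)=0$, then \eqref{dV} supplies the missing factor $q^{-1}$. For the contribution of $\nu$ with $|I_1|\le8$, use $|\Gamma^{I_1}\nu|\lesssim\la t\ra^{-1/2}q^{-2}$. If $|I_1|\ge9$, use $\|q^{\gamma(I)}\Gamma^{I_1}\nu\|_\ex\lesssim1$ and $|\Gamma^{I_2}E|\lesssim\la t\ra^{-1/2}\mathcal Y$. This proves \eqref{prod}.

Apply Proposition \ref{prop:KGex} to $\Gamma^IE$ with $|I|\le9$, and multiply by $q^{\gamma(I)-1}$. By \eqref{prod} and $|n|\lesssim\la t\ra^{-\kappa}$, we obtain
\[
\mathcal Y\lesssim\la t\ra^{-1}\mathcal X+\la t\ra^{-\kappa}\mathcal Y .
\]
The last term is absorbed after a fixed time, and $\mathcal Y\le\mathcal X$ always. Hence $\mathcal Y\lesssim\la t\ra^{-1}\mathcal X$.

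The function $(-\Box+1+n)\Gamma^IE$ is a sum of the terms estimated in \eqref{prod}. Proposition \ref{prop:Eex} gives
\[
\mathcal X(t)\lesssim\eps+\int_0^t\la t'\ra^{-1-\kappa}\mathcal X(t')\,dt'.
\]
Thus $\mathcal X\lesssim\eps$ and $\mathcal Y\lesssim\eps\la t\ra^{-1}$. In each Leibniz term of $\Gamma^IP_0\phi$, one factor carries at most five fields. By \eqref{ptex},
\[
\|q^{\gamma(I)}\Gamma^IP_0\phi\|_\ex\lesssim\la t\ra^{-1/2}\mathcal Y\mathcal X\lesssim\eps^2\la t\ra^{-3/2}.
\]
So $\mathcal W\lesssim\eps^2$, and the bootstrap closes for small $\eps$.

The stated bounds follow from \eqref{ptex} and $\la t\ra q\gtrsim\la r\ra$. For $\Gamma^{\le8}\phi$, integrate the bound on its radial derivative from infinity.
\end{proof}

In the strip $\Din\cap\Dex$ we have $\rho\sim1$ and $s\sim\omega\sim t^{1/2}$. By \eqref{frame}, $Z^I$ and $Y^I$ are there combinations of the $\Gamma^J$, $|J|\le|I|$, with bounded coefficients. Hence, in the strip,
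\begin{equation}\label{strip}
|Z^{\le8}E|+t|Z^{\le7}E|\lesssim\eps t^{-1/2},\qquad |Z^{\le8}\phi|+|Z^{\le8}\del\phi|\lesssim\eps^2t^{-1/2}.
\end{equation}
This provides the hypotheses on $\mathcal C$ in Propositions \ref{prop:Ein} and \ref{prop:KGin}. It also implies each pointwise bound that we derive below from \eqref{Sin}, at those points of $\Din$ where \eqref{Sin} is not available.

\subsection{The interior region}

\begin{proposition}\label{prop:int}
If $\eps$ is small, the solution exists in all of $\Din$. It satisfies \eqref{KG1} and \eqref{KG2} with $b=\eps$, and
\begin{equation}\label{in}
|Y^{\le3}\nu|\lesssim\eps^2s^{-1}\rho^{-1+2\delta},\qquad |Y^{\le5}\del\phi|\lesssim\eps^2s^{-1+\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $B=C_1\eps$, with $C_1\ge1$ to be chosen. Assume that for $\tau\le\tau_*$
\begin{equation}\label{boot}
\mathcal E_{1,0}(\tau,E)\le B\tau^\delta,\qquad |Y^{\le3}E|+|DY^{\le3}E|\le Bt^{-1}.
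\end{equation}
For $\tau_*=2R$ the region is a compact part of the strip, so \eqref{boot} holds if $C_1$ is large. Implicit constants below are independent of $C_1$ and $\tau_*$. When at most seven fields are applied to a product, one of the two factors receives at most three.

\emph{Step 1: wave energies.} By \eqref{comm2} and \eqref{boot},
\[
\omega|Y^{\le3}E|+|Y^{\le3}\del E|\lesssim Bs^{-1},\qquad
\|Y^{\le7}E\|_\tau+\|\omega^{-1}Y^{\le7}\del E\|_\tau\lesssim B\tau^\delta .
\]
Therefore $\|Y^{\le7}P_0\phi\|_\tau\lesssim B^2\tau^{-1+\delta}$. Since $\rho^{-2\delta}t^{-1}\le s^{-1-2\delta}$, we also have
\[
\big\|\rho^{-2\delta}Y^{\le7}|E|^2\big\|_\tau\lesssim B^2\tau^{-1-\delta}.
\]
Proposition \ref{prop:Ein} yields
\begin{equation}\label{wen}
\mathcal E_{0,0}(\tau,\phi)\lesssim B^2\tau^\delta,\qquad \mathcal E_{0,2\delta}(\tau,w)\lesssim B^2 .
\end{equation}

\emph{Step 2: wave decay.} For $|J|\le5$, apply \eqref{Sin} to $\omega^{-1}Y^J\del\phi$ and to $\rho^{-2\delta}\omega^{-1}Y^J\del w$. By \eqref{comm2} and \eqref{wen},
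\[
|Y^{\le5}\del\phi|\lesssim B^2s^{-1+\delta},\qquad |Y^{\le5}\del w|\lesssim B^2s^{-1}\rho^{2\delta}.
\]
Now apply Proposition \ref{prop:hess} to $w$. As $\omega^2\big|Y^{\le3}|E|^2\big|\lesssim B^2s^{-2}\le B^2s^{-1}\rho^{-1}$, we obtain
\begin{equation}\label{nu}
|Y^{\le3}\nu|\lesssim B^2s^{-1}\rho^{-1+2\delta}.
\end{equation}

\emph{Step 3: Klein-Gordon energy.} By \eqref{nu}, \eqref{boot}, \eqref{comm2} and \eqref{wen},
\[
\begin{aligned}
\|Y^{\le7}(\nu E)\|_\tau
&\lesssim\sup_{\Sigma_\tau}|Y^{\le3}\nu|\;\|Y^{\le7}E\|_\tau+\|\omega^{-1}Y^{\le7}\nu\|_\tau\;\sup_{\Sigma_\tau}\omega|Y^{\le3}E|\\
&\lesssim B^3\tau^{-1+\delta}.
\end{aligned}
\]
Proposition \ref{prop:Ein} gives $\mathcal E_{1,0}(\tau,E)\lesssim\eps+B^3\tau^\delta\lesssim\eps\tau^\delta$, provided $C_1^3\eps^2\le1$. By \eqref{Sin}, $|Y^{\le5}E|\lesssim\eps t^{-1}s^\delta$.

\emph{Step 4: Klein-Gordon decay.} If $B$ is small, \eqref{nu} implies $|Y^{\le3}\nu|\le s^{-1}\rho^{-1/2}$. So Proposition \ref{prop:KGin} applies with $b\lesssim\eps$.

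Steps 3 and 4 prove \eqref{boot} with $C\eps$ in place of $B$, where $C$ is independent of $C_1$. We fix $C_1\ge2C$ and then take $\eps_0$ small. By continuity, the solution extends to all $\tau$, and all the above bounds hold throughout $\Din$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In $\Dex$, the bounds \eqref{decay} follow from \eqref{ex1} and \eqref{ex2}. In $\Din$ they follow from Proposition \ref{prop:int}, since $s^2=t\rho$ and $\rho\sim\la t-r\ra$. The last assertion then follows from Lemma \ref{lem:V}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $V\equiv-2$. As $\eps\to0$, the function $E/\eps$ converges, uniformly on bounded time intervals, to the solution $u$ of $\del_t^2u-\Delta u=u$ with data $(0,g)$. We have $\int u\,dx=\sinh t\int g\,dx$, and the support of $u(t)$ has area $O(\la t\ra^2)$. So $u$ is unbounded, which rules out the estimate $|E|\le C\eps$.
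\end{proof}

\section{Scattering}\label{sec:scatter}

We first record some consequences of Proposition \ref{prop:int}. By \eqref{KG1}, \eqref{comm2}, Proposition \ref{prop:hess} and $|\Box E|\lesssim|E|$, we have in $\Din$
\[
|\del^jE|\lesssim\eps t^{-1}\omega^{j-1+\delta},\qquad j=0,1,2 .
\]
Proposition \ref{prop:hess} applied to $\phi$, together with \eqref{in}, gives $|\del\nu|\lesssim\eps^2s^{-1+\delta}\rho^{-1}$. Using $\omega^2\le t$, we conclude that
\begin{equation}\label{more}
\big|\Delta|E|^2\big|\lesssim\eps^2t^{-2+\delta},\qquad
|\nu|+|\del\nu|\lesssim\eps^2t^{-1/2+2\delta}\la t-r\ra^{-3/2}\qquad\text{in }\Din .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:scatter}]
\emph{Part (i).} Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $t$ put $\zeta=\chi\big((t-r)/t^{3/5}\big)$, so that $|\del\zeta|+|\del^2\zeta|\lesssim t^{-3/5}$. By \eqref{more},
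\[
\|(\nu,\del\nu)(t)\|_{L^2(t-r\ge t^{3/5})}\lesssim\eps^2t^{-3/5+2\delta}.
\]
This bounds $\|\del(\zeta\nu)\|$, and it gives $\|[\Box,\zeta]\nu\|\lesssim\eps^2t^{-6/5+2\delta}$. The set $\{R\le t-r\le2t^{3/5}\}$ has area $O(t^{8/5})$ at time $t$. So \eqref{more} and \eqref{ex1} give $\|(1-\zeta)\Delta|E|^2\|\lesssim\eps^2t^{-6/5+\delta}$. Altogether,
\[
\big\|\Box\big((1-\zeta)\nu\big)\big\|\lesssim\eps^2t^{-6/5+2\delta}.
\]
By Duhamel's formula there is a free wave $\nu^+$ with $\|\del((1-\zeta)\nu-\nu^+)\|\lesssim\eps^2t^{-1/5+2\delta}$. Take $n^+=V+\nu^+$. For bounded $t$ the estimate follows from $\|\del\nu\|\lesssim\eps^2$ and conservation of the energy of $\nu^+$.

\smallskip
\emph{Part (ii).} Let $v=\tau E$ and $\psi=e^{-i\tau}(v-i\del_\tau v)$. Then
\[
v=\re(\psi e^{i\tau}),\qquad \del_\tau v=\re(i\psi e^{i\tau}),\qquad \del_\tau\psi=-ie^{-i\tau}(\del_\tau^2v+v).
\]
Integrating \eqref{KG2} at fixed $y$, we see that $\psi$ converges locally uniformly to a function $\Psi(y)$, and that in $\Din$
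\[
|\Psi|\lesssim\eps\omega^{-2+\delta},\qquad |\psi-\Psi|\lesssim\eps\omega^{-2+\delta}\rho^{-\kappa}.
\]
Using $\tau/s=1+O(s^{-\kappa})$, \eqref{trans} and \eqref{KG1}, we deduce
\[
\omega|E-\re\mathcal A|+|\del_\alpha E-\re(i\mathcal A\,\del_\alpha s)|\lesssim\eps t^{-1}\omega^\delta\rho^{-\kappa}\qquad\text{in }\Din .
\]
Since $\omega^2=t/\rho$ and $\delta+2\kappa<1$, this gives the claimed $L^\infty$ and $L^2$ bounds in $\Din$. Outside $\Din$ they follow from \eqref{ex1}.

Suppose that $\Psi\equiv0$. Then $\|(E,\del E)(t)\|\to0$. By \eqref{dV}, \eqref{ex2} and \eqref{more},
\[
|n|\lesssim\la t\ra^{-\kappa},\qquad |\del_tn|\lesssim\la t\ra^{-\kappa/2}\la t-r\ra^{-1-\kappa/2}.
\]
Use \eqref{ghost} for the components of $E$, with $m=1$, $F=0$ and $h(z)=1+\int_z^\infty\la z'\ra^{-1-\kappa/2}dz'$. Its right side is nonnegative for large $t$. Hence $\int h\big(|\del E|^2+(1+n)|E|^2\big)dx$ is eventually nonnegative and nondecreasing. As it tends to zero, it vanishes for large $t$. Backward uniqueness for the linear equation $-\Box E+(1+n)E=0$ gives $E\equiv0$.

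\smallskip
\emph{Part (iii).} Now $k=2$, and Lemma \ref{lem:V} gives $|L_jV|\lesssim s^{-1}$. Thus $L_j\tau_1=O(\log s)$. By \eqref{iterate} and \eqref{Vray},
\[
\del_s\tau=1+\frac M{4\pi s}+O_y\big(s^{-\min\{\sigma,3/2\}}\big).
\]
So $\tau-s-\frac M{4\pi}\log s$ has a limit $\vartheta(y)$.

For $\Phi\in L^2(\RR^2_y;\mathbb C^2)$, consider the following function of $x$ at time $t$:
\[
\mathcal P_t\Phi=\mathbf 1_{\{r<t\}}\,s^{-1}\Big(\re\big(\Phi(y)e^{is}\big),\ \re\big(i\Phi(y)e^{is}\del_\alpha s\big)_{\alpha=0,1,2}\Big).
\]
At fixed $t$ we have $s^{-2}dx=\omega^{-2}dy$. Since $\del_ts=\omega$ and $|\del s|\lesssim\omega$,
\begin{equation}\label{P}
\|\omega^{-1}\Phi\|_{L^2_y}\le\|\mathcal P_t\Phi\|\lesssim\|\Phi\|_{L^2_y}.
\end{equation}
Every real free Klein-Gordon solution of finite energy has the form $E^+=\re e^{it\la\nabla_x\ra}f$ with $f\in H^1$. It satisfies
\[
\|(E^+,\del E^+)(t)-\mathcal P_t\Phi\|\to0,\qquad \Phi(y)=c\la y\ra\widehat f(-y),
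\]
where $c\ne0$ is an absolute constant. For $\widehat f\in C_c^\infty$ this is stationary phase (see \cite[Section 7.2]{Ho}), and the general case follows by density and \eqref{P}. Every $\Phi\in L^2$ arises in this way.

On the other hand, $\Psi\in L^2$. Part (ii), \eqref{P} and dominated convergence give
\[
\|(E,\del E)(t)-\mathcal P_t\Phi_t\|\to0,\qquad \Phi_t=(t/\omega)^{iM/4\pi}e^{i\vartheta}\Psi .
\]
If $M=0$, then $\Phi_t$ is independent of $t$, so $E$ scatters linearly. Conversely, if $E$ scatters linearly, then $\omega^{-1}\Phi_t$ converges in $L^2_y$ by \eqref{P}. For $M\ne0$ this forces $\Psi\equiv0$, and hence $E\equiv0$ by part (ii).
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:V}}\label{sec:app}

The function $V'$ is a free wave. By \eqref{Hn} and $\del_t^2V=\Delta V$, its data $(f,g)$ satisfy
\[
|f|+\la x\ra\big(|\nabla_xf|+|g|\big)\le C_\sigma A\la x\ra^{-\sigma}.
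\]
All bounds below are linear in $A$, which we omit. Poisson's formula gives
\begin{equation}\label{poisson}
|V'(t,x)|\lesssim\int_{|z-x|<t}\frac{t^{-1}|f(z)|+|\nabla f(z)|+|g(z)|}{\sqrt{t^2-|z-x|^2}}\,dz .
\end{equation}
If $t\le1$ or $r\ge2t$, then $\la z\ra\sim\la t+r\ra$ in the integral. Thus $|V'|\lesssim\la t+r\ra^{-\sigma}$, which is enough.

Otherwise $|z|\le3t$, and the numerator is $O(\la z\ra^{-1-\sigma})$. A circle centered at $x$ meets the disc $\{|z|\le\Lambda\}$ in a set of length at most $2\pi\Lambda$. Hence
\[
\int_{|z|\le\Lambda,\ |z-x|<t}\frac{dz}{\sqrt{t^2-|z-x|^2}}
\lesssim\frac\Lambda{\sqrt t}\int_{|\varrho-r|\le\Lambda,\ \varrho<t}\frac{d\varrho}{\sqrt{t-\varrho}}
\lesssim\frac{\Lambda^2}{\sqrt{t(\Lambda+|t-r|)}} .
\]
Summing over dyadic $\Lambda$, we find
\[
|V'|\lesssim t^{-1/2}\sum_{1\le\Lambda\le8t}\Lambda^{1-\sigma}\big(\Lambda+|t-r|\big)^{-1/2}.
\]
This is $O(t^{-\sigma_0})$, because $\sigma_0\le\sigma$ and $\sigma_0<1/2$. If $\sigma>1$, it is $O(t^{-1/2}\la t-r\ra^{-1/2})$.

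For \eqref{Vray} we may assume $1<\sigma\le3/2$. Fix $y$, so that $t-r\sim s\sim t$, with constants depending on $y$. Split the data of $V$ by a smooth cutoff between the radii $(t-r)/4$ and $(t-r)/2$. By \eqref{poisson}, the outer part contributes $O(t^{-\sigma})$. On the support of the inner part, the kernel $\mathcal K=(t^2-|x-z|^2)^{-1/2}$ satisfies $\mathcal K=s^{-1}+O(|z|t^{-2})$ and $\del_t\mathcal K=O(t^{-2})$. Therefore
\[
V=\frac1{2\pi s}\int n_1\,dz+O\Big(t^{-\sigma}+t^{-2}\int_{|z|\le t}\la z\ra^{-\sigma}dz\Big)=\frac M{2\pi s}+O(t^{-\sigma}).
\]
This completes the proof. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Al1} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001), 597--618.

\bibitem{Al2} S. Alinhac, An example of blowup at infinity for a quasilinear wave equation, Ast\'erisque 284 (2003), 1--91.

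\bibitem{CDLZ} Y. Cai, S. Dong, K. Li and J. Zhao, Large data global existence for coupled massive-massless wave-type systems, arXiv:2406.05762.

\bibitem{CL} X. Chen and H. Lindblad, Asymptotics and scattering for wave-Klein-Gordon systems, arXiv:2301.07083.

\bibitem{Cheng} X. Cheng, Global well-posedness of a two dimensional wave-Klein-Gordon system with small non-compactly supported data, arXiv:2312.00821.

\bibitem{Dong} S. Dong, Asymptotic behavior of the solution to the Klein-Gordon-Zakharov model in dimension two, Comm. Math. Phys. 384 (2021), 587--607.

\bibitem{DGL} S. Dong, Z. Guo and K. Li, Scattering for the Klein-Gordon-Zakharov system in two dimensions, arXiv:2508.07154.

\bibitem{DM} S. Dong and Y. Ma, Global existence and scattering of the Klein-Gordon-Zakharov system in two space dimensions, arXiv:2111.00244.

\bibitem{DuanMa} S. Duan and Y. Ma, Global solutions of wave-Klein-Gordon systems in $2+1$ dimensional space-time with strong couplings in divergence form, SIAM J. Math. Anal. 54 (2022).

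\bibitem{Ho76} L. H\"ormander, The existence of wave operators in scattering theory, Math. Z. 146 (1976), 69--91.

\bibitem{Ho} L. H\"ormander, Lectures on Nonlinear Hyperbolic Differential Equations, Springer, 1997.

\bibitem{Kat} S. Katayama, Global existence for coupled systems of nonlinear wave and Klein-Gordon equations in three space dimensions, Math. Z. 270 (2012), 487--513.

\bibitem{Kl85} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985), 631--641.

\bibitem{Kl93} S. Klainerman, Remark on the asymptotic behavior of the Klein-Gordon equation in $\RR^{n+1}$, Comm. Pure Appl. Math. 46 (1993), 137--144.

\bibitem{KWY} S. Klainerman, Q. Wang and S. Yang, Global solution for massive Maxwell-Klein-Gordon equations, arXiv:1801.10380.

\bibitem{Ma} Y. Ma, Global solutions of nonlinear wave-Klein-Gordon system in two spatial dimensions: a prototype of strong coupling case, J. Differential Equations 287 (2021), 236--294.

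\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, Normal form and global solutions for the Klein-Gordon-Zakharov equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 459--503.

\bibitem{Z} V. E. Zakharov, Collapse of Langmuir waves, Sov. Phys. JETP 35 (1972), 908--914.

\end{thebibliography}
}

\end{document}
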